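\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbf P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\sF}{\mathcal F}
\newcommand{\sH}{\mathcal H}
\newcommand{\Nb}{N^{\rm bin}}
\newcommand{\Np}{N^{\rm P}}
\newcommand{\Kp}{K^{\rm P}}
\newcommand{\bsp}{\beta_{\rm sp}}

\title{How Gaussian is the number of non-Pareto points?\\
The exact order in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

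\begin{abstract}
We consider the number of non-Pareto points among $n$ independent uniform points in $[0,1]^d$, and in a Poisson process of intensity $n$. In both models we determine the Kolmogorov distance between the standardized count and the Gaussian law up to absolute constants, for all $n\ge2$ and $d\ge2$. It is comparable to the sum of a lattice term and an explicit truncated Lyapunov ratio.

We also find the variance for a fixed sample size, and a necessary and sufficient condition on the dimension for the central limit theorem. In particular, the number of maxima in a hypercube is asymptotically Gaussian whenever $2\le d=o(\log n)$.
\end{abstract}

\section{Introduction}

A point of a finite configuration in $\mathbb R^d$ is \emph{non-Pareto} if another point lies below it in every coordinate, and \emph{Pareto} otherwise. We count the non-Pareto points in $Q=[0,1]^d$ in two models. The count is $\Nb$ for $n$ independent uniform points and $\Np$ for a homogeneous Poisson process of intensity $n$. Up to a reflection, $n-\Nb$ is the classical number of maxima in a hypercube.

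Our main result gives the exact order of the error in the Gaussian approximation of these counts. One formula covers all sample sizes and all dimensions, and the constants in the upper and lower bounds depend on neither.

For fixed $d$, the problem goes back to Barndorff-Nielsen and Sobel \cite{BNS}. The variance was found in \cite{BCHL}, and central limit theorems were proved in \cite{BX,Ba,BDHT}. Bai, Devroye, Hwang and Tsai \cite{BDHT} bounded the Kolmogorov distance in the binomial model by $O((\log n)^{-(d-1)/4}(\log\log n)^d)$. For the number of Pareto points of a Poisson process, Bhattacharjee and Molchanov \cite{BM} obtained the exact order $(\log n)^{-(d-1)/2}$. The constants in these results depend on $d$.

In growing dimension, Ilienko and Jin \cite{IJ} proved Poisson limits at the threshold where non-Pareto points disappear. The closest work to ours is that of Bhattacharjee, Ilienko, Jin and Molchanov \cite{BIJM}. They assume $d/\log n\to\beta$ and show that the limit law is Gaussian for $\beta<\beta_L$, stable for $\beta_L<\beta<\beta_c\approx2.462$, and Gaussian again for $\beta_c<\beta<\bsp$. In the last range the standard deviation is the right normalization for $\beta>\beta_1$, but not for $\beta<\beta_1$. Here
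\[
\beta_L=\frac3{3\log3-2}\approx2.315,\qquad
\beta_1=\frac1{\log(3/2)}\approx2.466,\qquad
\bsp=\frac2{\log2}\approx2.885 .
\]
The first transition comes from sums of independent random products; see \cite{Kab}.

The theorems of \cite{BIJM} carry no rates. In the binomial model they exclude $d=o(\log n)$ and leave the variance undetermined \cite[Remark~10.4]{BIJM}. At $\beta_L$ their limit degenerates if $(d-\beta_L\log n)/\sqrt{\log n}\to\infty$. We settle the last three points and give optimal rates for the standardized count. We do not give rates of convergence to the stable laws, and our absolute constants are not explicit.

The proofs use the Malliavin--Stein method \cite{PSTU,LPS} and a covariance identity of Last and Penrose \cite{LP}. The usual Kolmogorov bounds of this method contain a fourth-moment term, which is too large here by a factor exponential in $d$. Bounds under weaker moment assumptions appear in \cite{BPT,Tr}. We prove a two-sided bound in terms of a truncated third moment. Its upper half uses a smoothing recursion in the tradition of \cite{Bo}, and its lower half is modelled on the theorem of Hall and Barbour \cite{HB} for independent summands. The error due to dependence is then reduced to the norm of a single Hardy-type operator. From \cite{BIJM} we take the kernel $f$ below, the ordering of points by their coordinate product, the tilting of moment integrals, and the product approximation of $f$.

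Section~\ref{s:main} states the results. Section~\ref{s:stein} proves the general bounds, Section~\ref{s:hardy} applies them to Pareto points, and Section~\ref{s:mom} estimates the resulting integrals. Sections~\ref{s:poi} and~\ref{s:bin} treat the two models. Section~\ref{s:rates} derives the explicit rates and the limit at $\beta_L$.

\section{Setup and main results}\label{s:main}

Let $n,d\ge2$ be integers. Put $L=\log n$, $\mu(\dd x)=n\dd x$ on $Q$, $|x|=x_1\cdots x_d$ and $\lambda(x)=\mu([0,x])=n|x|$. Inequalities between points, $\wedge$ and $\vee$ are coordinatewise. The expected number of Pareto points of the Poisson process above $z$ is
\[
f(z)=\int_{x\ge z}e^{-\lambda(x)}\mu(\dd x).
\]
Set
\[
m_p=\int f^p\dd\mu,\qquad \Theta^2=m_1+m_2,\qquad \psi(x)=\frac{x^3}{1+x},\qquad
\Lambda(\sigma)=\frac1{1+\sigma}+\int\psi\Bigl(\frac f\sigma\Bigr)\dd\mu .
\]
On $[0,\infty)$ the function $\psi$ is increasing, convex, and within a factor $2$ of $\min(x^2,x^3)$. Let $G$ be standard Gaussian with distribution function $\Phi$, write $\sd F=\sqrt{\Var F}$, and let
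\[
\Delta(F)=\sup_x\bigl|\P\{F-\E F\le x\sd F\}-\Phi(x)\bigr| .
\]

\begin{theorem}\label{t:main}
There are absolute constants $0<c<C$ such that, for all $n,d\ge2$ and for both $N=\Nb$ and $N=\Np$,
\[
c\,\Lambda(\sd N)\le\Delta(N)\le C\,\Lambda(\sd N).
\]
\end{theorem}

The next theorem identifies the scale.

\begin{theorem}\label{t:var}
Uniformly in $n,d\ge2$,
\[
\Var\Nb\asymp\Theta^2,\qquad \Var\Np\asymp\Theta^2+n\one\{d\le L\}.
\]
Moreover, $\Var\Nb\sim\Theta^2$ as $\min(n,d)\to\infty$.
\end{theorem}

To make the rate explicit, let $M=L^{d-1}/(d-1)!$. For $p\ge1$ and $\beta>0$ define
\begin{equation}\label{e:rp}
r_p=\min_{0\le t<1+1/p}\bigl\{1+p(1-t)+\beta\log J_p(t)\bigr\},\qquad
J_p(t)=\int_0^1\Bigl(\int_z^1x^{-t}\dd x\Bigr)^p\dd z .
\end{equation}
For integer $p$, one has $J_p(t)=\prod_{j=1}^p(1+1/j-t)^{-1}$.

\begin{corollary}\label{c:rates}
\begin{enumerate}
\item[(i)] For fixed $d$, $\Delta(\Nb)$ is of order $L^{-(d-1)/2}$. If $d\to\infty$ and $d=o(L)$, then
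\[
\Var\Nb=(4+o(1))^dM,\qquad \Delta(\Nb)=\bigl(27/8+o(1)\bigr)^dM^{-1/2}.
\]
In both cases $\Delta(\Np)\asymp n^{-1/2}$.
\item[(ii)] If $d/L\to\beta\in(0,\bsp)$, then in both models $\Delta(N)=n^{-\gamma+o(1)}$, where
\[
\gamma=\min\Bigl\{\varsigma,\ \max_{2\le p\le3}(p\varsigma-r_p)\Bigr\}.
\]
Here $\varsigma=\frac12\max(r_1,r_2)$, except that $\varsigma=\frac12\max(1,r_2)$ in the Poisson model with $\beta\le1$.
\item[(iii)] In both models, uniformly for $d\ge\beta_LL$,
\[
\Delta(N)\asymp\min\bigl\{1,\ n(2/3)^d+2^{d/2}/n\bigr\}.
\]
\end{enumerate}
\end{corollary}

\begin{corollary}\label{c:clt}
Let $d=d_n\ge2$ be arbitrary. In either model, $(N-\E N)/\sd N$ converges in distribution to $G$ as $n\to\infty$ if and only if
\[
\max\Bigl\{\frac{\beta_LL-d}{\sqrt L},\ \min(d-\beta_1L,\ \bsp L-d)\Bigr\}\to\infty .
\]
\end{corollary}

Finally, a suitable normalization gives a Gaussian limit throughout the boundary $\beta_L$. Let $T$ have the Gamma distribution with shape $d$ and rate $3$.

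\begin{theorem}\label{t:bd}
Let $d/L\to\beta_L$. For large $n$, the equation $B^2=n^33^{-d}\,\P\{T\ge\log(n/B)\}$ has a largest positive solution $B$. In both models, $(N-\E N)/B$ converges in distribution to $G$.
\end{theorem}

Together with \cite{BIJM}, these results give a nondegenerate limit law along a subsequence of every sequence $d_n\ge2$ for which $n^22^{-d_n}$ is bounded away from zero.

\section{Two-sided bounds for Poisson functionals}\label{s:stein}

Let $\eta$ be a Poisson process with intensity measure $\mu$, and let $D_zF=F(\eta\cup\{z\})-F(\eta)$. Let $\sF_z$ be generated by the restriction of $\eta$ to $\{x:|x|<|z|\}$. All our functionals are bounded by polynomials in $\eta(Q)$. We use the Mecke formula, the Poincar\'e inequality $\Var F\le\E\int(D_zF)^2\mu(\dd z)$, and the identity \cite[Theorem~1.5]{LP}
\begin{equation}\label{e:cov}
\Cov(F,F')=\E\int\E[D_zF\mid\sF_z]\,D_zF'\,\mu(\dd z).
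\end{equation}
In this section and the next, $c$ and $C$ are absolute constants.

Let $F$ be integer-valued with $\sigma=\sd F>0$, and write $\Delta=\Delta(F)$. By Chebyshev's inequality, some value of $F$ has probability at least $3/(16\sigma+4)$. Hence
\begin{equation}\label{e:lat}
\Delta\ge c/(1+\sigma).
\end{equation}
Put $W=(F-\E F)/\sigma$, $\xi_z=D_zW$, $u_z=\E[\xi_z\mid\sF_z]$, and
\[
\ell=\E\int\min(|\xi_z|,\xi_z^2)\,|u_z|\,\mu(\dd z),\qquad
\delta=\sup_{g,\chi}\,\sd\int g(\xi_z)\chi(u_z)\,\mu(\dd z).
\]
The supremum is over $1$-Lipschitz real functions $g,\chi$ that vanish at $0$. By \eqref{e:cov}, for Lipschitz $p$,
\begin{equation}\label{e:st}
\E[Wp(W)]=\E\int\bigl(p(W+\xi_z)-p(W)\bigr)u_z\,\mu(\dd z),\qquad
\E\int\xi_zu_z\,\mu(\dd z)=1.
\end{equation}

\begin{proposition}\label{p:up}
$\Delta\le C(\ell+\delta)$.
\end{proposition}

\begin{proof}
Let $\eps=2^{-j}$ with $j\ge1$, and $h(w)=\eps^{-1}\int_x^{x+\eps}\one\{w\le y\}\dd y$. The bounded solution $p$ of Stein's equation satisfies $p'=q+h-\E h(G)$ with $q(w)=wp(w)$. Averaging the bounds of \cite[Lemma~2.3]{CGS} for half-lines gives
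\[
|p'|\le1,\qquad |q(w+t)-q(w)|\le(|w|+1)\min(1,|t|).
\]
By \eqref{e:st},
\[
\E h(W)-\E h(G)=\E\Bigl[p'(W)\Bigl(1-\int\xi_zu_z\,\mu(\dd z)\Bigr)\Bigr]
-\E\int u_z\int_0^{\xi_z}\bigl(p'(W+t)-p'(W)\bigr)\dd t\,\mu(\dd z).
\]
The first term is at most $\delta$ in absolute value. For a $1$-Lipschitz $g\ge0$ with $g(0)=0$, put $\Gamma_g=\int g(\xi_z)|u_z|\mu(\dd z)$. For any random variable $X\ge0$,
\begin{equation}\label{e:dec}
\E[X\Gamma_g]\le\E X\,\E\Gamma_g+\delta\|X\|_2 .
\end{equation}
For $b\le1$ let $g_b(y)=\int_0^{|y|}\min(1,t/b)\dd t\le b^{-1}\min(|y|,y^2)$. The contribution of $q$ to the second term is at most $\E[(|W|+1)\Gamma_{g_1}]\le2(\ell+\delta)$.

For the contribution of $h$, let $\omega$ be the distance from $W$ to $[x,x+\eps]$. With $b$ running through $\eps,2\eps,4\eps,\dots,1/2$,
\[
\Bigl|\int_0^y(h(W+t)-h(W))\dd t\Bigr|
\le\one\{\omega\le\eps\}g_\eps(y)+\sum_b\one\{b<\omega\le2b\}(|y|-b)_++(|y|-1)_+ .
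\]
Put $\theta=1+\Delta/\eps$. Then $\P\{\omega\le2b\}\le2b+2\Delta\le2b\theta$. Also $\sum_bb(|y|-b)_+\le2\min(|y|,y^2)$ and $\sum_b\sqrt b\le C$. So \eqref{e:dec} bounds this contribution by $C\theta(\ell+\delta)$.

Removing the smoothing, we get $\Delta\le\eps+C_0(1+\Delta/\eps)(\ell+\delta)$. Choose a dyadic $\eps$ between $2C_0(\ell+\delta)$ and $4C_0(\ell+\delta)$. If no such $\eps\le1/2$ exists, the claim is trivial.
\end{proof}

For the lower bound, put
\[
\varphi(t)=\E e^{itW},\qquad \Gamma(t)=\int(e^{it\xi_z}-1)u_z\,\mu(\dd z),\qquad
\zeta(t)=\E\bigl[e^{itW}(\Gamma(t)-\E\Gamma(t))\bigr],
\]
and $\rho(t)=\E\int(e^{it\xi_z}-1-it\xi_z)u_z\,\mu(\dd z)$. Then \eqref{e:st} gives
\begin{equation}\label{e:ode}
\E[(W-it)e^{itW}]=\varphi(t)\rho(t)+\zeta(t),\qquad
|\rho(t)|\le2(|t|+t^2)\ell,\qquad |\zeta(t)|\le\sd\Gamma(t)\le2|t|\delta .
\end{equation}

\begin{proposition}\label{p:low}
Suppose that $D_zF\ge-1$, and let $\delta'=\sup_{1\le t\le2}|\zeta(t)|$. Then
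\[
\int\psi(\E\xi_z^+)\,\mu(\dd z)\le C\Bigl(\Delta+\delta'+\ell\sqrt\Delta+\frac1\sigma\,\E\int\xi_z^2\,\mu(\dd z)\Bigr).
\]
\end{proposition}

\begin{proof}
Fix a smooth probability density $k$ supported in $[1,2]$. The Schwartz function $p(w)=\int k(t)(w-it)e^{itw}\dd t$ satisfies $\E p(G)=0$. Hence $|\E p(W)|\le C\Delta$. Chebyshev's inequality gives $|\varphi(t)-e^{-t^2/2}|\le|t|\int\min(\Delta,w^{-2})\dd w=4|t|\sqrt\Delta$. By \eqref{e:ode},
\begin{equation}\label{e:rho}
\Bigl|\int k(t)e^{-t^2/2}\rho(t)\dd t\Bigr|\le C(\Delta+\delta'+\ell\sqrt\Delta).
\end{equation}
We have $-\operatorname{Re}\rho(t)-\operatorname{Im}\rho(t)=\E\int b(t\xi_z)u_z\,\mu(\dd z)$ with $b(y)=1-\cos y+y-\sin y$. This function satisfies $|b(y)|\le2y^2$ for all $y$, and $b(y)\ge cy^2/(1+y)$ for $y\ge0$.

Drop the index $z$, and let $u',u''$ be the conditional expectations of $\xi^+,\xi^-$ given $\sF_z$. Then
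\[
b(t\xi)u=b(t\xi^+)u'+b(-t\xi^-)u'-b(t\xi)u''.
\]
Let $1\le t\le2$. Since $\xi^-,u''\le1/\sigma$, the last two terms have $L^1$ norm at most $C\E\xi^2/\sigma$. As $y^2/(1+y)$ and $\psi$ are convex, Jensen's inequality gives $\E[b(t\xi^+)u']\ge c\,\E\psi(u')\ge c\,\psi(\E\xi^+)$. Insert these bounds in \eqref{e:rho}.
\end{proof}

\section{Difference operators and a Hardy operator}\label{s:hardy}

Let $S=\{\lambda\le\tau\}$ with $0<\tau\le\infty$, let $\kappa\in\{0,1\}$, and put
\[
P_x=\one\{x\in S\}\one\{\eta([0,x]\setminus\{x\})=0\},\qquad
F=\kappa\,\eta(Q)-\sum_{x\in\eta}P_x,\qquad \bar m=\E\int(\kappa-P_z)^2\mu(\dd z).
\]
For $S=Q$, the functional is $\Np$ if $\kappa=1$ and $-\Kp$ if $\kappa=0$, where $\Kp$ is the number of Pareto points. Then $\bar m=\E\Np$ or $\bar m=\E\Kp$, respectively. Other sets $S$ are needed only in Subsection~\ref{s:total}.

With $P_{x,z}=\E[P_x\mid\sF_z]$, define
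\[
Y_z=\sum_{x\in\eta,\,x\ge z}P_x,\qquad Z_z=\int_{x\ge z}P_{x,z}\,\mu(\dd x).
\]
Since $P_z$ is $\sF_z$-measurable, the Mecke formula gives
\[
D_zF=\kappa-P_z+Y_z,\qquad U_z:=\E[D_zF\mid\sF_z]=\kappa-P_z+Z_z .
\]
If $P_z=0$, then $Y_z=Z_z=0$. Thus $-1\le D_zF\le\max(1,Y_z)$. The variables $P_x$, $P_{x,z}$ and $Z_z$ are nonincreasing in $\eta$. For any nonnegative variables $B_x$ that are nonincreasing in $\eta$, the Mecke formula yields
\begin{equation}\label{e:mecke}
\Bigl\|\sum_{x\in\eta}B_x\Bigr\|_2\le\Bigl(\int\|B_x\|_2^2\,\mu(\dd x)\Bigr)^{1/2}+\int\|B_x\|_2\,\mu(\dd x).
\end{equation}

Let $v=e^{-\lambda/8}$. On $L^2(\mu)$, with norm $\|\cdot\|$, consider
\[
\sH g(x)=v(x)\int_{z\le x}g\dd\mu,\qquad \sH^*g(y)=\int_{x\ge y}vg\dd\mu,\qquad a=\|\sH\|,\qquad \tilde f=\sH^*1 .
\]
Then $\|P_{x,z}\|_4\le\|P_x\|_4\le v(x)^2$ and $\|Z_z\|_4\le\tilde f(z)$. Rescaling one coordinate shows that $\tilde f(z)\le8f(z_1/8,z_2,\dots,z_d)$. So for every increasing $\Psi\ge0$,
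\begin{equation}\label{e:dbl}
\int\Psi(\tilde f)\dd\mu\le8\int\Psi(8f)\dd\mu .
\end{equation}
Since $\int\tilde f\dd\mu=\int\lambda v\dd\mu$ and $\lambda v\le3$, it follows that
\begin{equation}\label{e:norms}
\|\tilde f\|^2+\int\tilde f\dd\mu+\|\lambda v\|^2+\|\sH\|_{\rm HS}^2\le C\Theta^2,
\end{equation}
where HS denotes the Hilbert--Schmidt norm.

\begin{lemma}\label{l:diff}
For the functional $F$, the quantities of Section~\ref{s:stein} satisfy
\[
\E\int(D_zF)^2\mu(\dd z)\le C(\Theta^2+\bar m),\quad
\ell\le C\int\psi\Bigl(\frac f\sigma\Bigr)\dd\mu+C\,\frac{\Theta^2+\bar m}{\sigma^3},\quad
\delta\le C\,\frac{(1+a^2)\Theta}{\sigma^2}.
\]
\end{lemma}

\begin{proof}
By \eqref{e:mecke}, $\E Y_z^2\le2(\tilde f+\tilde f^2)(z)$, which gives the first bound. Next, $|U_z|\le1+Z_z$, so
\[
\min\bigl(\sigma|D_zF|,(D_zF)^2\bigr)|U_z|\le(D_zF)^2+Z_z+Z_z\min(\sigma Y_z,Y_z^2).
\]
The Mecke formula, monotonicity and H\"older's inequality give $\E[Z_zY_z]\le\tilde f(z)^2$ and $\E[Z_zY_z(Y_z-1)]\le\tilde f(z)^3$. Thus the last term has mean at most $\tilde f^2+\min(\sigma\tilde f^2,\tilde f^3)$. The second bound follows from \eqref{e:dbl}.

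For the third bound, we apply the Poincar\'e inequality to $\Gamma=\int g(D_zF)\chi(U_z)\mu(\dd z)$, with $g,\chi$ as in the definition of $\delta$. We have
\begin{align*}
|D_yD_zF|&\le\one\{y\le z\}P_z+\one\{z\le y\}P_y+Y_{y\vee z},\\
|D_yU_z|&\le\one\{y\le z\}P_z+\int_{x\ge y\vee z}P_{x,z}\,\mu(\dd x),\\
|D_y\Gamma|&\le\int\bigl(|D_yD_zF|(1+Z_z)+(1+Y_z)|D_yU_z|\bigr)\mu(\dd z).
\end{align*}
Put $B_x=\int_{z\le x}(1+Z_z)\mu(\dd z)$. Then $|D_y\Gamma|\le S_1+\dots+S_5$, where
\begin{gather*}
S_1=\int_{z\ge y}P_z(1+Z_z)\mu(\dd z),\qquad S_2=P_yB_y,\qquad S_3=\sum_{x\in\eta,\,x\ge y}P_xB_x,\\
S_4=\int_{z\ge y}P_z(1+Y_z)\mu(\dd z),\qquad
S_5=\int_{x\ge y}\int_{z\le x}P_{x,z}(1+Y_z)\,\mu(\dd z)\mu(\dd x).
\end{gather*}
Here $S_4\le S_1+S_3$, because $B_x\ge\lambda(x)$. Let $b=\lambda v+\sH\tilde f$. Then $\|b\|\le C(1+a)\Theta$ and $\|P_xB_x\|_2\le v(x)b(x)$. By H\"older's inequality and \eqref{e:mecke},
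\[
\|S_1\|_2\le(\tilde f+\sH^*\tilde f)(y),\quad \|S_2\|_2\le b(y),\quad
\|S_3\|_2\le\Bigl(\int_{x\ge y}v^2b^2\dd\mu\Bigr)^{1/2}+\sH^*b(y).
\]
The square root has $L^2(\mu)$ norm $(\int\lambda v^2b^2\dd\mu)^{1/2}\le C\|b\|$.

In $S_5$, the summand $1$ contributes at most $\int_{x\ge y}\lambda v^2\dd\mu\le3\tilde f(y)$ to the $L^2$ norm. The rest equals
\[
\sum_{x'\in\eta}P_{x'}\int_{x\ge y}\int_{z\le x\wedge x'}P_{x,z}\,\mu(\dd z)\mu(\dd x).
\]
The term with index $x'$ has $L^2$ norm at most $v(x')k(x',y)$, where
\[
k(x',y)=v(x')\int_{x\ge y}v(x)^2\lambda(x\wedge x')\mu(\dd x)
\]
is the kernel of $\sH\sH^*\sH$. So \eqref{e:mecke} gives
\[
\|S_5\|_2\le3\tilde f(y)+\|k(\cdot,y)\|+\sH^*\sH\tilde f(y).
\]
Finally, $\|\sH\sH^*\sH\|_{\rm HS}\le a^2\|\sH\|_{\rm HS}$. By \eqref{e:norms}, each of these bounds has $L^2(\mu)$ norm at most $C(1+a^2)\Theta$ as a function of $y$.
\end{proof}

Put
\[
R=\|\sH\sH^*\|_{\rm HS}^2=\iint v(x)^2v(x')^2\lambda(x\wedge x')^2\mu(\dd x)\mu(\dd x').
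\]
For $\kappa=1$, the variance formula below is a form of \cite[Proposition~3.2]{BIJM}.

\begin{lemma}\label{l:op}
We have $a^2\le9\cdot4^d$, $R\le C2^dm_1$, and
\[
a^4\le R\le Cn^{2s}\bigl(s(s+1)\bigr)^{-d},\qquad 0<s\le2 .
\]
If $S=Q$, then $\Var F\ge\frac14\int_{f\ge2}f^2\dd\mu$ and
\begin{equation}\label{e:var}
0\le\Var F-\bigl(\bar m+m_2+2(\kappa-1)m_1\bigr)\le R .
\end{equation}
\end{lemma}

\begin{proof}
Hardy's inequality in each coordinate shows that $g\mapsto\lambda^{-1}\int_{[0,\cdot]}g\dd\mu$ has norm at most $2^d$. This bounds $a$. Next, $v^2\le C\lambda^{-2}$ and $\int\lambda(x\wedge x')^2\lambda(x')^{-2}\mu(\dd x')\le2^d\lambda(x)$, so $R\le C2^dm_1$ by \eqref{e:dbl}. Using $v^2\le C\lambda^{s-2}$ for both factors gives the other bound on $R$.

By \eqref{e:cov}, $\Var F=\E\int U_z^2\mu(\dd z)$. The lower bound follows from $\E U_z\ge f(z)-1$. Since $P_zZ_z=Z_z$ and $\E Z_z=f(z)$, the difference in \eqref{e:var} equals $\int\Var Z_z\,\mu(\dd z)$. Conditioning reduces variance, so $\Var Z_z\le\iint_{x,x'\ge z}\Cov(P_x,P_{x'})\mu(\dd x)\mu(\dd x')$. Moreover,
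\[
\Cov(P_x,P_{x'})=e^{-\lambda(x)-\lambda(x')}\bigl(e^{\lambda(x\wedge x')}-1\bigr)\le\lambda(x\wedge x')v(x)^2v(x')^2 .
\]
Integration over $z$ completes the proof.
\end{proof}

\section{Asymptotics for moment integrals}\label{s:mom}

Call a sequence of pairs $(n,d)$ \emph{regular} if
\begin{itemize}
\item $n\to\infty$ and $d/L\to\beta\in[0,\infty)$;
\item $d$ is constant or tends to infinity;
\item either always $d\le L$ or always $d>L$.
\end{itemize}
Every sequence of distinct pairs has a subsequence that is regular or satisfies $d/L\to\infty$. All quantities compared in the uniform statements of Section~\ref{s:main} are positive and finite for each pair. It therefore suffices to prove those statements along sequences of these two kinds, with constants that may depend on the sequence. We may also pass to further subsequences freely. Unless stated otherwise, sequences are regular from now on.

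\subsection{The range $\beta=0$}

\begin{lemma}\label{l:zero}
Let $\beta=0$. Then $\E\Kp+m_1\le CM$, and $m_p\le Cp^{pd}M$ for $p=2,3$, with $C$ independent of $d$. If $d$ is constant, then $\int_{f\ge2}f^2\dd\mu\ge c_dM$. If $d\to\infty$, then
\[
m_2=(4+o(1))^dM,\qquad \int\psi(f/\Theta)\dd\mu=(27+o(1))^dM/\Theta^3 .
\]
\end{lemma}

\begin{proof}
The image of $\mu$ under $\log\lambda$ has density $e^y(L-y)_+^{d-1}/(d-1)!\le Me^{y(1-(d-1)/L)}$. Hence $\int\lambda^\theta e^{-\lambda}\dd\mu\le CM$ for $0\le\theta\le1$. The cases $\theta=0,1$ give the first claim. From $e^{-\lambda}\le C\lambda^{-1-1/p}$ we get $f\le Cp^d\lambda^{-1/p}$. Thus
\[
m_p=\int e^{-\lambda(x)}\int_{z\le x}f^{p-1}\dd\mu\ \mu(\dd x)\le Cp^{pd}\int\lambda^{1/p}e^{-\lambda}\dd\mu\le Cp^{pd}M .
\]

For the lower bounds, let $A=\{z:\max_iz_i\le e^{-b},\ e^{-u-1}\le\lambda(z)\le e^{-u}\}$, where $u>0$ and $b>0$ is fixed. Then
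\[
\mu(A)\ge e^{-u-1}(1-bd/L)^{d-1}M .
\]
For $z\in A$ and $w>0$, the substitution $x_i=z_ie^{y_i}$ gives
\[
f(z)\ge e^{-2-w}\operatorname{vol}\Bigl\{y\in[0,b]^d:u-w\le\sum_iy_i\le u\Bigr\}.
\]
If $d\ge2$ is constant, take $w=1$ and $u=b$ large. The volume is at least $(b-1)^{d-1}/(d-1)!$, so $f\ge2$ on $A$.

If $d\to\infty$, fix $p\in\{2,3\}$ and a small $\eps>0$, and take $u=(p+\eps)d$, $w=2\eps d$. Let the $y_i$ be independent exponential variables with mean $p$, conditioned to be at most $b$. For large $b$, the set above has probability tending to $1$, and the joint density on it is at most $(ep)^{-d}e^{2\eps d}$. Hence, eventually,
\[
f\ge(ep)^de^{-5\eps d}\ \text{ on }A,\qquad \mu(A)\ge e^{-(p+2\eps)d}M .
\]
The case $p=2$ gives the claim on $m_2$. Since $M\ge(L/d)^{d-1}$, we then have $\Theta\ge(3e)^d$ eventually. So the case $p=3$ gives the lower bound in the last claim. The upper bound follows from $\psi(x)\le x^3$.
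\end{proof}

\subsection{The range $\beta>0$}

For integer $p$, the next lemma is contained in \cite[Proposition~4.1]{BIJM}. We extend its tilting argument to real $p$.

\begin{lemma}\label{l:exp}
If $\beta>0$ and $p\ge1$, then $m_p=n^{r_p+o(1)}$.
\end{lemma}

\begin{proof}
The upper bound follows from $e^{-\lambda}\le C\lambda^{-t}$. The function $\log J_p$ is strictly convex and tends to infinity as $t\uparrow1+1/p$. Let $t^*$ be the minimizer in \eqref{e:rp}, and take $t>t^*$. Let $(Z_i,X_i)$, $i\le d$, be independent with density
\[
J_p(t)^{-1}\Bigl(\int_z^1y^{-t}\dd y\Bigr)^{p-1}x^{-t}\,\one\{0<z\le x\le1\}.
\]
Then $\theta(t):=-\E\log X_1=(\log J_p)'(t)/p>1/\beta$. With $V=\lambda(X)^te^{-\lambda(X)}$, Jensen's inequality gives
\[
m_p=n^{1+p(1-t)}J_p(t)^d\,\E\bigl[(\E[V\mid Z])^p\bigr]\ge n^{1+p(1-t)}J_p(t)^d(\E V)^p .
\]
By the law of large numbers, $\log\lambda(X)/L\to1-\beta\theta(t)<0$ in probability. Thus $\E V\ge n^{-t(\beta\theta(t)-1)-o(1)}$. Finally, $t(\beta\theta(t)-1)\to0$ as $t\downarrow t^*$.
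\end{proof}

The following inequalities show that the Lyapunov ratio exceeds both the dependence error and the error of de-Poissonization.

\begin{lemma}\label{l:ineq}
Let $\beta>0$. Then $2r_1\le r_2+\frac12$, and $R\le n^{r_2-c}$ eventually, for some $c>0$. If $\beta<\beta_1$, then also $r_1<r_2$ and, eventually,
\begin{equation}\label{e:key}
\int\psi(f/\Theta)\dd\mu\ge n^c\max\{n^{-1/6},\ a^2/\Theta\}.
\end{equation}
\end{lemma}

\begin{proof}
Substitute $t=1+1/p-y/12$ in \eqref{e:rp}. For $p=1,\dots,4$, the exponent $r_p$ is the minimum over $0<y\le12+12/p$ of
\[
e_p(y)=\frac{py}{12}-\beta\log\frac{\pi_p(y)}{12^p},
\]
where
\[
\pi_1=y,\quad \pi_2=y(y+6),\quad \pi_3=y(y+2)(y+8),\quad \pi_4=y(y+1)(y+3)(y+9).
\]
Put $e_0(y)=y/12-\beta\log(\pi_0(y)/12)$, where $\pi_0(y)=\sqrt{y(y+12)}$ for $0<y\le24$ and $\pi_0(0)=3$. By Lemma~\ref{l:op}, $\alpha:=\limsup(\log a^2)/L\le e_0(y)$ for $0\le y\le24$, and $R\le n^{2e_0(y)+o(1)}$ for $0<y\le24$. We compare these functions at arguments for which their linear terms match.

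First let $y$ minimize $e_2$. Then $2e_0(y)<e_2(y)$ and $2e_1(y+3)\le e_2(y)+\frac12$, which gives the first two claims. If $\beta\le6/5$, then $y\le12$ and $e_1(2y)<e_2(y)$, so $r_1<r_2$. The function $r_2-e_1(24)$ is concave in $\beta$, positive at $6/5$ and zero at $\beta_1$. So $r_1<r_2$ for all $\beta<\beta_1$.

Now let $\beta<\beta_1$, so that $\Theta^2=n^{r_2+o(1)}$. By the Cauchy--Schwarz inequality,
\[
\int\psi(f/\Theta)\dd\mu\ge\frac{(m_3/\Theta^3)^2}{m_3/\Theta^3+m_4/\Theta^4}
\ge\frac12\min\Bigl\{\frac{m_3}{\Theta^3},\frac{m_3^2}{\Theta^2m_4}\Bigr\}.
\]
Therefore \eqref{e:key} follows from the four inequalities
\[
\begin{array}{ll}
\text{(A)}\ \ \tfrac32r_2<r_3+\tfrac16,\qquad&\text{(B)}\ \ \alpha+r_2<r_3,\\[2pt]
\text{(C)}\ \ r_2+r_4<2r_3+\tfrac16,\qquad&\text{(D)}\ \ \alpha+\tfrac12r_2+r_4<2r_3 .
\end{array}
\]
Let $y\in(0,16]$ minimize $e_3$. Write
\[
w_3=\pi_4(y)/y=y^3+13y^2+39y+27,\qquad w_4=\pi_3(y)^2/y^2=y^4+20y^3+132y^2+320y+256 .
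\]

\emph{(A).} The inequality of arithmetic and geometric means gives
\[
\pi_3(y)^{2/3}\le\tfrac13\bigl(2y(y+8)+(y+2)^2\bigr)\le\pi_2(y+\tfrac13).
\]
So $\frac32e_2(y+\frac13)\le e_3(y)+\frac1{12}$.

\emph{(B).} For $y\ge3/2$ use $e_0(y)+e_2(y)$, together with
\[
y(y+12)(y+6)^2-w_4=4y^3+48y^2+112y-256>0 .
\]
For $y<3/2$ use $e_0(0)+e_2(3y/2)$ and $3\pi_2(3y/2)-\pi_3(y)=y(11-\frac{13}4y-y^2)>0$.

\emph{(C).} For $y\le15$, we have $(y^2+7y+\frac{13}4)w_3\ge yw_4$ coefficient by coefficient. Thus $e_2(y+\frac12)+e_4(y)\le2e_3(y)+\frac1{12}$. For $y>15$ use the identity
\begin{equation}\label{e:id}
\pi_2(y+2)\,\pi_4(y-1)=\frac{y-1}y\,\pi_3(y)^2 .
\end{equation}
It gives $r_2+r_4<2r_3+\beta/(y-1)$. If $y=16$, then $\beta/15<1/6$ because $\beta_1<5/2$. If $y<16$, then $e_3'(y)=0$ forces $\beta\le2$, and $\beta/(y-1)\le1/7$.

\emph{(D).} For $y<3/2$ use $e_0(0)+\frac12e_2(2y)+e_4(y)$. Here $3\sqrt{\pi_2(2y)}>10y$ and
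\[
10w_3-w_4=14+70y-2y^2-10y^3-y^4>0 .
\]
For $3/2\le y\le15$ use $e_0(y)+\frac12e_2(y)+e_4(y)$. Here $\sqrt{(y+12)(y+6)}>y+8$ and $w_3-(y+2)^2(y+8)=y^2+3y-5>0$. For $y>15$ use $e_0(y+2)+\frac12e_2(y+2)+e_4(y-1)$. By \eqref{e:id}, the required inequality is $\frac{y-1}y\sqrt{\frac{y+14}{y+8}}>1$. Its left side is at least $\frac{14}{15}\sqrt{5/4}>1$.
\end{proof}

\subsection{Comparison of the terms}

Let $F^*=-\Kp$ if $d\le L$ and $F^*=\Np$ if $d>L$, and put $m^*=|\E F^*|$.

\begin{proposition}\label{p:sum}
Along a regular sequence, the following hold.
\begin{enumerate}
\item[(a)] $m^*+R=O(\Theta^2)$ and $\Var F^*\asymp\Theta^2$. If $d\to\infty$, then $\Var F^*\sim\Theta^2$.
\item[(b)] Either $a=O(1)$ or $a^2/\Theta=o(\Lambda(\Theta))$.
\item[(c)] $(m^*+m_1)^2\le n^{1/2+o(1)}\Theta^2$, and $\Lambda(\Theta)\ge n^{-1/6+c}$ eventually, for some $c>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
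Let $\beta=0$. Then $M$ and $\Theta$ are $n^{o(1)}$, and (c) is immediate. For constant $d$, (a) and (b) follow from Lemmas~\ref{l:op} and~\ref{l:zero}. If $d\to\infty$, the same lemmas give $m^*+m_1+R=O(2^dM)=o(m_2)$, so \eqref{e:var} proves (a). They also give $a^2/\Theta\le(16+o(1))^dM/\Theta^3$, which proves (b).

Let $0<\beta<\beta_1$. We have $r_1=u-\beta\log u$ with $u=\min(\beta,2)$, and $\int\lambda^{u-1}\dd\mu=n^uu^{-d}$. Now $e^{-\lambda}\le\lambda^{u-1}$ if $u\le1$, and $1-e^{-\lambda}\le\lambda^{u-1}$ if $u\ge1$. Hence $m^*\le n^{r_1+o(1)}$. All claims follow from \eqref{e:var} and Lemmas~\ref{l:exp} and~\ref{l:ineq}.

For any $\beta>2$, the law of large numbers shows that $\lambda\to0$ in probability under the density $2^d|x|$. Thus
\begin{equation}\label{e:m1}
m_1\sim\E\Np\sim n^22^{-d}.
\end{equation}
Let $\beta\ge\beta_1$. Then $a^4\le R\le Cn^46^{-d}$, which is both $o(1)$ and $o(m_1)$. This proves (a) and (b). Finally, $\Theta^2\le n^22^{-d}+n^33^{-d}\le n^{0.3}$ eventually, which gives (c).
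\end{proof}

\section{The Poisson model}\label{s:poi}

\subsection{The case of variance of order $\Theta^2$}

\begin{proposition}\label{p:poi}
Let $F$ be $\Np$ or $-\Kp$. Suppose that $\Var F\asymp\Theta^2$ and $\bar m=O(\Theta^2)$ along a regular sequence. Then $\Delta(F)\asymp\Lambda(\Theta)$. In particular, this holds for $F=F^*$.
\end{proposition}

\begin{proof}
Write $\Lambda=\Lambda(\sigma)\asymp\Lambda(\Theta)$, and note that $\Lambda\le1+m_2/\sigma^2=O(1)$. If $\sigma$ is bounded, then $\Delta\asymp\Lambda\asymp1$ by \eqref{e:lat}. So let $\sigma\to\infty$. Lemma~\ref{l:diff} and Proposition~\ref{p:sum}(b) give
\[
\ell=O(\Lambda),\qquad \delta'\le4\delta=O(1/\sigma)+o(\Lambda).
\]
Proposition~\ref{p:up} yields $\Delta=O(\Lambda)$.

For the converse, $\E D_zF\ge f(z)-1$, so $\E\xi_z^+\ge f(z)/(2\sigma)$ where $f\ge2$. Also $\int_{f<2}\psi(f/\sigma)\dd\mu\le2m_2/\sigma^3=O(1/\sigma)$. Proposition~\ref{p:low} and \eqref{e:lat} now give
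\begin{equation}\label{e:abs}
\Lambda\le C\Delta+C\Lambda\sqrt\Delta+o(\Lambda).
\end{equation}
If $\Delta\to0$, the last two terms are absorbed by the left side. If $\Delta$ is bounded away from zero, use $\Lambda=O(1)$. In either case $\Lambda=O(\Delta)$.
\end{proof}

This proves Theorems~\ref{t:main} and~\ref{t:var} for $\Np$ along regular sequences with $d>L$. For $d\le L$, the set $\{\lambda\ge1\}$ has measure at least $n/2$, so $\E\Np\asymp n$. Hence $\Var\Np\asymp n+\Theta^2$ by \eqref{e:var}. If $\Theta^2\ge n$, Proposition~\ref{p:poi} applies again.

\subsection{The case dominated by the total count}\label{s:total}

Let $d\le L$ and $\Theta^2<n$. Then $\beta<1$, since $r_2>r_1=1$ at $\beta=1$. Take $F$ from Section~\ref{s:hardy} with $\kappa=1$ and $S=\{\lambda\le L^2\}$.

The difference $F-\Np$ is the number of Pareto points outside $S$. Its mean is at most $ne^{-L^2}$, and it is bounded by $\eta(Q)$. So $\|F-\Np\|_2$ decays faster than any power of $n$. For any two random variables, Chebyshev's inequality gives
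\begin{equation}\label{e:pert}
\|F-F'\|_2\le\eps\sd F,\quad\eps\le\tfrac12\quad\Longrightarrow\quad|\Delta(F)-\Delta(F')|\le C\eps^{2/3}.
\end{equation}
It therefore suffices to show that $\Delta(F)\asymp\Lambda=\Lambda(\sigma)$, where $\sigma^2=\Var F\asymp n$. Lemma~\ref{l:diff} still gives $\ell=O(\Lambda)$. Also $\E D_zF\ge f(z)-1$ for large $n$.

Write $F=\eta(Q\setminus S)+F_0$. The variables $F_0$ and $\Gamma(t)$ depend only on the restriction of $\eta$ to $S$. For $0<u\le1$ we have $\mu(S)\le L^2n^uu^{-d}$. Hence $\mu(S)=o(n)$ and $\mu(S)\le n^{o(1)}\Theta^2$. Since $D_zF_0=\one_S(z)-P_z+Y_z$, the Poincar\'e inequality gives $\sd F_0\le n^{o(1)}\Theta$.

For $|t|\le\pi\sigma$, the characteristic function of $\eta(Q\setminus S)/\sigma$ is at most $e^{-ct^2}$ in modulus, for some $c\in(0,1/2]$. By independence and \eqref{e:ode}, in this range
\[
|\varphi(t)|\le e^{-ct^2},\qquad
|\zeta(t)|\le e^{-ct^2}\sd(e^{itF_0/\sigma})\sd\Gamma(t)\le2t^2e^{-ct^2}\delta_0,
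\]
where
\[
\delta_0=\delta\,\frac{\sd F_0}\sigma\le n^{o(1)}\frac{(1+a^2)\Theta^2}{\sigma^3}.
\]
We claim that $\delta_0=o(\Lambda)$. If $\beta=0$, then $\delta_0\le n^{-3/2+o(1)}$. If $\beta>0$, the identity $f=\sH^*e^{-7\lambda/8}$ gives $a^2\ge m_2/\E\Kp\to\infty$. Then \eqref{e:key} yields
\[
\Lambda\ge c\,(\Theta/\sigma)^3\int\psi(f/\Theta)\dd\mu\ge cn^ca^2\Theta^2/\sigma^3,
\]
and the claim follows.

In particular $\delta'=o(\Lambda)$. So \eqref{e:abs} holds, and $\Lambda=O(\Delta)$. For the upper bound, \eqref{e:ode} gives
\[
|\varphi'(t)+t\varphi(t)|\le C\Lambda(|t|+t^2)e^{-ct^2},\qquad|t|\le\pi\sigma .
\]
Integrating, we get $|\varphi(t)-e^{-t^2/2}|\le C\Lambda(t^2+|t|^3)e^{-ct^2}$ in the same range. Esseen's smoothing inequality yields $\Delta\le C\Lambda+C/\sigma=O(\Lambda)$.

\section{De-Poissonization and the binomial model}\label{s:bin}

Let $F^{\rm bin}$ be the functional $F^*$ evaluated on $n$ independent uniform points. It differs from $\Nb$ by a constant. The coupling in \cite[Section~10]{BIJM} is controlled in $L^1$. To transfer the variance, we need $L^2$.

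\begin{lemma}\label{l:cpl}
Along a regular sequence, there is a coupling with $\|F^{\rm bin}-F^*\|_2\le n^{-1/4+o(1)}\Theta$.
\end{lemma}

\begin{proof}
Let uniform points arrive at the times of a unit-rate Poisson process. The binomial sample consists of the first $n$ points, and $\eta$ of those that have arrived by time $n$. Let $\eta_\pm$ consist of the points that have arrived by time $n\pm\sqrt nL$. Then $\eta'=\eta_+\setminus\eta_-$ is a Poisson process independent of $\eta_-$, with intensity $\eps\mu$, where $\eps=2L/\sqrt n$.

Both samples lie between $\eta_-$ and $\eta_+$ except on an event of probability $O(e^{-cL^2})$. This event is negligible in $L^2$, since $\Theta\ge n^{-C}$. For any configuration between $\eta_-$ and $\eta_+$, the functional differs from its value at $\eta_-$ by at most $X+X'$, where $X=\sum_{z\in\eta'}Y_z(\eta_-)$. If $F^*=-\Kp$, then $X'=\sum_{z\in\eta'}P_z(\eta_-)$. If $F^*=\Np$, then $X'$ is the number of points of $\eta'$ that are non-Pareto in $\eta_+$.

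For large $n$, $\|P_x(\eta_-)\|_2\le v(x)^2$. Condition on $\eta_-$ and use \eqref{e:mecke} and \eqref{e:dbl}:
\[
\E X^2=\eps\int\E Y_z(\eta_-)^2\mu(\dd z)+\eps^2\,\E\Bigl(\sum_{x\in\eta_-}P_x(\eta_-)\lambda(x)\Bigr)^2\le C\eps\Theta^2+C\eps^2m_1^2 .
\]
If $F^*=-\Kp$, the same computation and $\int v\dd\mu\le8m^*$ give $\E X'^2\le C\eps m^*+C\eps^2m^{*2}$.

If $F^*=\Np$, let $N_+$ be the non-Pareto count of $\eta_+$. Given $\eta_+$, the variable $X'$ is binomial with $N_+$ trials and success probability at most $\eps$. We have $\E N_+\le4m^*$, and \eqref{e:var} gives $\Var N_+\le16(m^*+m_2+R)$. Hence $\E X'^2\le C\eps(m^*+m_2+R)+C\eps^2m^{*2}$.

Parts (a) and (c) of Proposition~\ref{p:sum} complete the proof.
\end{proof}

\begin{proof}[End of the proof of Theorems~\ref{t:main} and~\ref{t:var}]
Along a regular sequence, Lemma~\ref{l:cpl} gives $\Var\Nb\sim\Var F^*$. By \eqref{e:pert} and Proposition~\ref{p:sum}(c),
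\[
|\Delta(\Nb)-\Delta(F^*)|\le n^{-1/6+o(1)}=o(\Lambda(\Theta)).
\]
The binomial assertions now follow from Propositions~\ref{p:sum}(a) and~\ref{p:poi}.

It remains to consider $d/L\to\infty$, where $n$ may be bounded. We have
\[
n^22^{-d}-n^33^{-d}\le m_1\le\E\Np\le n^22^{-d},\qquad m_2\le n^33^{-d},\qquad R\le Cn^46^{-d}.
\]
So $\Var\Np\sim\Theta^2\sim n^22^{-d}\to0$. The count $\Nb$ is at most the number of comparable pairs. This and Bonferroni's inequality give
\[
n(n-1)2^{-d}-n^33^{-d}\le\E\Nb\le\E(\Nb)^2\le n(n-1)2^{-d}+4n^33^{-d}+n^44^{-d}.
\]
Thus $\Var\Nb\sim n(n-1)2^{-d}$. In both models $\Lambda(\sd N)\asymp1$, and $\Delta(N)\asymp1$ by \eqref{e:lat}.
\end{proof}

\section{Explicit rates and the boundary at $\beta_L$}\label{s:rates}

Following \cite[Section~6.3]{BIJM}, for $\beta>12/7$ we replace $f$ by $\bar f(z)=n\prod_i(1-z_i)\ge f(z)$. Put $\bar\sigma^2=\int\bar f^2\dd\mu=n^33^{-d}$. Since $1-e^{-s}\le s^\theta$, for small $\theta>0$ we have
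\begin{equation}\label{e:prod}
\int(\bar f-f)^2\dd\mu\le\bar\sigma^2-m_2\le2\bar\sigma^2n^\theta\Bigl(\frac3{2+\theta}-\frac3{2(3+\theta)}\Bigr)^d\le n^{-c}\bar\sigma^2
\end{equation}
eventually, because the bracket equals $1-7\theta/12+O(\theta^2)$. Under the probability measure $\bar f^2\mu/\bar\sigma^2$, the function $\log(n/\bar f)$ has the law of $T$. The density of $T$ tends to zero uniformly. Since $\psi(f/\Theta)=(f/\Theta)^2f/(f+\Theta)$, it follows that
\begin{equation}\label{e:gam}
\int\psi(f/\Theta)\dd\mu=\frac{m_2}{\Theta^2}\bigl(\P\{T<\log(n/\Theta)\}+o(1)\bigr).
\end{equation}
Note also that
\begin{equation}\label{e:thr}
\log(n/\bar\sigma)=d/3+(d/\beta_L-L)/2 .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{c:rates}]
Part (i) follows from Theorems~\ref{t:main} and~\ref{t:var} and Lemma~\ref{l:zero}.

In (ii), $\sigma=\sd N=n^{\varsigma+o(1)}$. Let $p$ maximize $p\varsigma-r_p$ on $[2,3]$. Since $\psi(x)\le x^p$, we have $\int\psi(f/\sigma)\dd\mu\le n^{r_p-p\varsigma+o(1)}$. For the converse, note that $q\mapsto r_q$ is convex by Lemma~\ref{l:exp}. By \eqref{e:rp}, it is touched from above at $p$ by a smooth function, so it has a derivative $r_p'$ there. Markov's inequality then shows that $(\log f)/L\to r_p'$ in probability under $f^p\mu/m_p$. By the choice of $p$, either $r_p'=\varsigma$, or $p=3$ and $r_p'\le\varsigma$, or $p=2$ and $r_p'\ge\varsigma$. In each case $\psi(f/\sigma)\ge n^{-o(1)}(f/\sigma)^p$ with probability tending to $1$. This gives the matching lower bound.

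In (iii), both sides are of order $1$ if $d/L\to\infty$. Along a regular sequence, \eqref{e:m1} and \eqref{e:prod} give $\Theta^2\sim n^22^{-d}+n^33^{-d}$. By \eqref{e:thr} and $\frac12\log2>\frac13$, we have $\log(n/\Theta)\ge d/3-O(1)$. So the probability in \eqref{e:gam} is bounded away from zero. Hence $\Lambda(\Theta)\asymp(1+\Theta)^{-1}+m_2/\Theta^2$, which has the stated order.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:clt}]
Convergence to $G$ is equivalent to $\Delta(N)\to0$. For $d\ge\beta_LL$, apply Corollary~\ref{c:rates}(iii). Otherwise pass to a regular subsequence. If $\beta=0$, apply Corollary~\ref{c:rates}(i). For $0<\beta\le12/7$, \cite[Lemma~6.3]{BIJM} states that $r_3<\frac32r_2$, so $\gamma>0$ in Corollary~\ref{c:rates}(ii). For $12/7<\beta\le\beta_L$, we have $\Theta\sim\bar\sigma$. Then \eqref{e:gam}, \eqref{e:thr} and the central limit theorem for $T$ give
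\[
\Lambda(\Theta)=\Phi\Bigl(\frac{3(d-\beta_LL)}{2\beta_L\sqrt d}\Bigr)+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bd}]
Put $V(x)=\int_{\bar f\le x}\bar f^2\dd\mu=\bar\sigma^2\P\{T\ge\log(n/x)\}$. Then $V(x)<x^2$ for $x\ge\bar\sigma$. For fixed small $\eps>0$, \eqref{e:thr} and Cram\'er's theorem give
\[
V(\bar\sigma n^{-\eps})=\bar\sigma^2n^{-O(\eps^2)}>\bar\sigma^2n^{-2\eps}
\]
for large $n$. Hence $B$ exists, $B=\bar\sigma n^{-o(1)}$, and $t_0:=\log(n/B)\sim d/3$.

Let $I(h)=\int h\dd(\eta-\mu)$. By \eqref{e:cov}, $\Cov(\Np,I(f))\ge m_2$. So \eqref{e:var} gives
\[
\|\Np-\E\Np-I(f)\|_2^2\le\E\Np+R\le n^{-c}\bar\sigma^2 .
\]
In view of \eqref{e:prod} and Lemma~\ref{l:cpl}, it suffices in both models to show that $I(\bar f)/B$ converges in distribution to $G$.

The density $g$ of $T$ is log-concave, and $(\log g)'(t_0+y)\to0$ locally uniformly in $y$. It follows that $g(t_0)=o(\P\{T\ge t_0\})=o(B^2/\bar\sigma^2)$, and that eventually $g(t)\le g(t_0)e^{|t-t_0|/2}$ for all $t$. Thus, for fixed $\eps\in(0,1)$,
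\[
\frac1B\int_{\bar f>\eps B}\bar f\dd\mu=\frac{\bar\sigma^2}{B^2}\int_0^{t_0-\log\eps}e^{t-t_0}g(t)\dd t\to0 .
\]
Since $V(B)=B^2$, this also gives $V(\eps B)\sim B^2$. Split the integral in
\[
\log\E e^{itI(\bar f)/B}=\int\bigl(e^{it\bar f/B}-1-it\bar f/B\bigr)\dd\mu
\]
at $\bar f=\eps B$. The lower part is $-t^2/2+O(\eps|t|^3)+o(1)$, and the upper part tends to zero. Letting $\eps\downarrow0$ completes the proof.
\end{proof}

\end{document}
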